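\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Xs}{X^{(n)}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Hyp}{\mathbb{H}}

\begin{document}

\title[$L$-classes of symmetric products]{$L$-classes of symmetric products of singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Goresky--MacPherson $L$-classes of the symmetric products of any closed even-dimensional Witt space, in terms of its $L$-class and its intersection homology Euler characteristic. This extends Zagier's theorem from smooth manifolds to singular spaces. The computation applies to all permutation products, with coefficients in any self-dual constructible complex on a compact polyhedron. For complex projective varieties it establishes the formula predicted by the conjectural Hodge-theoretic description of the $L$-class, without using that description. The proof rests on the fact that permutation products define polynomial maps on Grothendieck--Witt groups of constructible complexes.
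\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many invariants of the symmetric products $\Xs=X^n/S_n$ of a space $X$ are determined by invariants of $X$ itself, and the answer is simplest when all $n$ are treated at once. The classical instances are Macdonald's generating series for the Betti numbers \cite{Mac} and the Hirzebruch--Zagier series for the signature, see \cite{Z}.\\

Such series often lift from numbers to characteristic classes in homology. Zagier \cite{Z} determined the Thom--Milnor $L$-classes of $\Xs$ for a closed oriented smooth manifold $X$ of even dimension. Formulae of the same kind were later found for Todd classes by Moonen \cite{Mo}, for Chern classes by Ohmoto \cite{Oh}, and for Hirzebruch classes by Cappell, Maxim, Sch\"urmann, Shaneson and Yokura \cite{CMSSY}. In these later results $X$ is an algebraic variety, and it may have arbitrary singularities.

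The $L$-class also exists for singular spaces. Goresky and MacPherson \cite{GM1} defined it by means of intersection homology, and Siegel \cite{Si} extended it to \emph{Witt spaces}, that is, to oriented pseudomanifolds whose two middle perversity rational intersection complexes agree. Every pure-dimensional complex projective variety is a Witt space. However, neither of the existing methods computes $L_*(\Xs)$ in this generality. Zagier uses the Atiyah--Singer $G$-signature theorem \cite{AS}, and hence the normal bundle of the diagonal in $X^n$, which does not exist for singular $X$. Equivariant $L$-classes of singular spaces have been constructed \cite{CSW,Ban}, but the fixed point formula of \cite{BLP} again requires normally nonsingular fixed sets. The algebraic method of \cite{CMSSY} computes the intersection Hirzebruch class $\widehat{IT}_{1*}$, and to pass from there to the $L$-class one needs the identity $\widehat{IT}_{1*}=L_*$ conjectured in \cite{BSY}. This covers projective rational homology manifolds, by \cite{FP,FPS}. For all projective varieties it covers the signature, see \cite{MS}. It says nothing about spaces which are not algebraic.

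\bigskip

In this paper we solve the problem for all Witt spaces of even dimension. We write $H_*(X):=H_{\rm even}(X;\Q)$.

\begin{theorem}\label{thm1}
Let $X$ be a closed oriented PL Witt space of dimension $2m>0$. Then every $\Xs$ is a Witt space, and in the Pontrjagin ring $PH_*(X)$ we have
\begin{equation}\label{main}
\sum_{n\geq 0}L_*(\Xs)\, t^n=\exp\left(\sum_{r\ {\rm odd}} d^r_*\Psi_rL_*(X)\,\frac{t^r}{r}+\sum_{r\ {\rm even}} d^r_*e(X)\,\frac{t^r}{r}\right).
\end{equation}
\end{theorem}

The notation follows \cite{CMSSY}. The \emph{Pontrjagin ring} is
$$PH_*(X):=\prod_{n\geq0}H_*(\Xs)\,t^n,$$
with the product $\odot$ induced by the maps $X^{(a)}\times X^{(b)}\to X^{(a+b)}$. The sums run over positive integers $r$, the map $d^r:X\to X^{(r)}$ is the diagonal, and $\Psi_r$ is multiplication by $r^{-k}$ on $H_{2k}$. Finally, $e(X)\in H_0(X)$ is the class whose degree on each connected component is the intersection homology Euler characteristic $I\chi$ of that component. Taking degrees in (\ref{main}) gives the signatures:
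$$\sum_{n\geq0}\sigma(\Xs)\,t^n=\frac{(1+t)^{(\sigma(X)-I\chi(X))/2}}{(1-t)^{(\sigma(X)+I\chi(X))/2}}.$$

For an example which is neither algebraic nor a rational homology manifold, let $X$ be the suspension of a closed connected oriented $3$-manifold with first Betti number $b>0$. Then $L_*(X)=[X]$ and $I\chi(X)=2-2b$. Since $d^3_*[X]=3\,[X]\odot[pt]\odot[pt]$, formula (\ref{main}) gives
$$L_*(X^{(3)})=[X^{(3)}]+\left(\tfrac{10}{9}-b\right)[X]\odot[pt]\odot[pt].$$

\bigskip

Theorem \ref{thm1} is a special case of a formula with coefficients, valid for every permutation group. Let $X$ be any compact polyhedron. By a \emph{form of degree $2m$} on $X$ we mean a constructible complex $F$ of sheaves of $\Q$-vector spaces with a nondegenerate symmetric pairing $F\otimes F\to\omega_X[-2m]$, where $\omega_X$ is the dualizing complex. A form has an $L$-class $L_*(F)\in H_*(X)$, see \cite{CS,W}. It also has an Euler class $e(F)\in H_0(X)$, whose degree on a component $X'$ is $\chi(X';F)$. Put
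\begin{equation}\label{ell}
\ell_r(F):=\begin{cases}\Psi_rL_*(F),& r \text{ odd},\\ e(F),& r\text{ even}.\end{cases}
\end{equation}
For a subgroup $G\subset S_n$ with quotient map $\pi:X^n\to X^n/G$, the \emph{permutation product}
$$P_GF:=(\pi_*F^{\boxtimes n})^G$$
is a form of degree $2mn$ on $X^n/G$. For $g\in G$, let $C(g)$ be the set of cycles of $g$, including those of length one, and let $\Delta^g:X^{C(g)}\to X^n$ be the inclusion of the fixed set of $g$.

\begin{theorem}\label{thm2}
For every form $F$ of even degree on a compact polyhedron $X$ and every subgroup $G\subset S_n$, the following holds in $H_*(X^n/G)$:
\begin{equation}\label{perm}
L_*(P_GF)=\frac1{|G|}\sum_{g\in G}\pi_*\Delta^g_*\Big(\mathop{\times}_{c\in C(g)}\ell_{|c|}(F)\Big).
\end{equation}
If $X$ is as in Theorem \ref{thm1} and $F$ is its intersection complex, then $X^n/G$ is a Witt space and the left-hand side is $L_*(X^n/G)$.
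\end{theorem}

Thus each permutation contributes exactly what the $G$-signature theorem would predict, although its fixed set need not have a normal bundle. Comparing with \cite{CMSSY}, we obtain:

\begin{cor}\label{cor1}
Let $X$ be a complex projective variety of pure positive dimension. If $\widehat{IT}_{1*}(X)=L_*(X)$, then $\widehat{IT}_{1*}(\Xs)=L_*(\Xs)$ for all $n$.
\end{cor}

We can also read off the higher signatures of symmetric products. Let $f:X\to T$ be a map to a compact torus, and let $s_n:\Xs\to T$ send $\{x_1,\dots,x_n\}$ to $\sum_i f(x_i)$. Denote by $L_{2k}(X)$ the component of $L_*(X)$ in $H_{2k}(X;\Q)$.

\begin{cor}\label{cor2}
For $X$ as in Theorem \ref{thm1}, the following holds in $H_*(T)[[t]]$, with the product induced by addition on $T$:
$$\sum_{n\geq0}s_{n*}L_*(\Xs)\,t^n=(1-t^2)^{-I\chi(X)/2}\exp\left(\sum_{k\geq0}f_*L_{2k}(X)\sum_{r\ {\rm odd}}r^{k-1}t^r\right).$$
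\end{cor}

The proof is a reduction to Zagier's theorem. By the work of Siegel \cite{Si} and Woolf \cite{W}, a multiple of any form is cobordant to a form coming from a manifold. This does not suffice, because $L_*(P_GF)$ is neither additive in $F$ nor a cobordism invariant of $F$. For instance, $S^2$ bounds, while its symmetric square has signature one. We therefore work in the Grothendieck--Witt group, which remembers Euler characteristics. We show that both sides of (\ref{perm}) are polynomial functions on this group, and that manifolds still generate it rationally. The extension of non-additive operations to Grothendieck groups as polynomial maps is an idea familiar from Dold's paper \cite{D}. The filtration argument of \S\ref{filt} is modelled on the construction of $\lambda$-operations for quadratic forms, as in \cite{Zi}.

\section{Forms and their $L$-classes}

All spaces in this and the next two sections are compact polyhedra, and all maps are PL. A \emph{complex} on $X$ is a bounded complex of sheaves of $\Q$-vector spaces whose cohomology sheaves have finite-dimensional stalks and are constant on the open simplices of some triangulation. Their derived category is denoted by $D(X)$. Tensor factors are always permuted according to the Koszul sign rule.

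\subsection{Forms}
We take for $\omega_X$ the soft complex of sheaves of PL chains. The cross product and the push-forward of chains represent the K\"unneth isomorphism $\omega_X\boxtimes\omega_Y\to\omega_{X\times Y}$ and the trace morphism $Rf_*\omega_X\to\omega_Y$.

\begin{defn}
A \emph{form of degree $2m$} on $X$ is a complex $F$ with a symmetric morphism $\beta:F\otimes F\to\omega_X[-2m]$ in $D(X)$ which induces an isomorphism
$$F\cong F^\vee:=R\sHom(F,\omega_X[-2m]).$$
\end{defn}

Forms of the same degree have orthogonal sums, and $-F$ denotes $(F,-\beta)$. By Verdier duality and the K\"unneth formula, $Rf_*F$ and $F\boxtimes F'$ are again forms. The double shift $F[-2]$ is a form of degree $2m+4$.

\begin{example}\label{ex-ic}
Let $Y$ be a closed oriented Witt space of dimension $2m$. We normalize its intersection complex $IC_Y$ so that it restricts to $\Q$ in degree zero on the regular part. There the orientation defines a pairing $\Q\otimes\Q\to\Q\cong\omega[-2m]$, which extends uniquely to a form on $IC_Y$, see \cite{GM2}. Note that $e(IC_Y)=e(Y)$.

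If $M$ is a closed oriented smooth manifold of dimension $2m$, with its Whitehead PL structure, and $f:M\to X$ is a map, we call $Rf_*\Q_M$ a \emph{manifold form} on $X$. We allow $M$ to be disconnected or empty, so sums of manifold forms are manifold forms.
\end{example}

\begin{example}\label{ex-hyp}
For a complex $K$, evaluation defines the \emph{hyperbolic form} $\Hyp(K):=K\oplus K^\vee$. Biduality gives $\Hyp(K^\vee)\cong\Hyp(K)$. If $F$ is a form, then $\Hyp(F)\cong F\oplus(-F)$, because $2$ is invertible.
\end{example}

\subsection{Witt and Grothendieck--Witt groups}
Fix a bounded injective resolution $I$ of $\omega_X[-2m]$. The pairing of a form is represented by a chain map $F\otimes F\to I$, which can be made symmetric by averaging. A form with such a representative is called \emph{strict}. A \emph{Lagrangian} in a strict form is a subcomplex $K\subset F$ such that $\beta$ vanishes on $K\otimes K$ and the induced pairing $K\otimes F/K\to I$ is nondegenerate. Subcomplexes are understood to have constructible cohomology. A form is \emph{metabolic} if it is isometric in $D(X)$ to a strict form with a Lagrangian.

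The \emph{Witt group} $W_{2m}(X)$ is the Grothendieck group of the monoid of isometry classes of forms of degree $2m$, modulo the metabolic forms. As $2$ is invertible, this is Balmer's Witt group \cite{Bal} of $D(X)$ with the duality $(-)^\vee$. Indeed, this is the comparison theorem of \cite[\S3]{Sch}, applied to the dg category of complexes with the duality $\sHom(-,I)$. (The inclusion of a Lagrangian becomes degreewise split on passing to its mapping cylinder.)

\begin{defn}
A \emph{filtered form} is a strict form $F$ with a finite decreasing filtration by subcomplexes $F^i$, running from $F$ to $0$, such that:
\begin{enumerate}
\item[(i)] $\beta$ vanishes on $F^i\otimes F^j$ whenever $i+j>0$;
\item[(ii)] the induced pairings $\gr^iF\otimes\gr^{-i}F\to I$ are nondegenerate.
\end{enumerate}
In this case $\gr^0F$ and $\gr F:=\bigoplus_i\gr^iF$ are strict forms.
\end{defn}

\begin{lemma}\label{lem-gr}
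For a filtered form $F$ we have $[F]=[\gr^0F]=[\gr F]$ in $W_{2m}(X)$.
\end{lemma}

\begin{proof}
Embed $F^0$ in $F\oplus(-\gr^0F)$ by $x\mapsto(x,\bar x)$. The pairing vanishes on the image. The quotient is identified with $F/F^1$ by $(y,\bar z)\mapsto y-z$, and the induced pairing is $\beta:F^0\otimes F/F^1\to I$. It is nondegenerate on the graded pieces by (ii), and hence nondegenerate. So $[F]+[-\gr^0F]=0$. The same argument applies to the filtered forms $\gr^0F$ and $\gr F$, which proves the lemma.
\end{proof}

\begin{defn}
Let $\sim$ be the equivalence relation on forms of degree $2m$ generated by isometries and by $F\sim\gr F$ for filtered forms $F$. It is compatible with orthogonal sums, since an additional summand can be placed in filtration degree zero. The \emph{Grothendieck--Witt group} $GW_{2m}(X)$ is the group completion of the monoid of equivalence classes.
\end{defn}

Thus $[F]=[F']$ in $GW_{2m}(X)$ means that $F\oplus C\sim F'\oplus C$ for some form $C$.

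\begin{lemma}\label{lem-hyp}
The assignment $K\mapsto\Hyp(K)$ defines a homomorphism
$$\Hyp:K_0(D(X))\to GW_{2m}(X).$$
If two forms have the same class in $W_{2m}(X)$, then their difference in $GW_{2m}(X)$ lies in the image of $\Hyp$.
\end{lemma}

\begin{proof}
Represent a distinguished triangle by an exact sequence of complexes $0\to K'\to K\to K''\to0$. Filter $F=K\oplus\sHom(K,I)$ by
$$F^{-1}=F,\qquad F^0=K\oplus\sHom(K'',I),\qquad F^1=K',\qquad F^2=0.$$
This is a filtered form with $\gr F=\Hyp(K')\oplus\Hyp(K'')$, which proves the first claim. If $K$ is a Lagrangian in a strict form $F$, then the filtration $F^{-1}=F$, $F^0=F^1=K$, $F^2=0$ shows that $F\sim\Hyp(K)$. This proves the second claim.
\end{proof}

\subsection{$L$-classes}
We need the following results from \cite{Si,W}.

\begin{theorem}[Siegel, Woolf]\label{SW}
\begin{enumerate}
\item[(a)] There are homomorphisms $L_*:W_{2m}(X)\to H_*(X)$ which commute with push-forward and satisfy $L_*(F[-2])=L_*(F)$. For a closed oriented Witt space $Y$ of dimension $2m$, one has $L_*(IC_Y)=L_*(Y)$.
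\item[(b)] Let $F$ be a form of degree $2m$ on $X$. For all sufficiently large $j$, some positive multiple of $[F[-2j]]\in W_{2m+4j}(X)$ is the class of a manifold form.
\end{enumerate}
\end{theorem}

For (b), recall that Woolf identifies $W_{2m}(X)$ with the colimit of the Witt bordism groups $\Omega^{\rm Witt}_{2m+4j}(X)$ under multiplication by $\mathbb{CP}^2$, by sending $f:Y\to X$ to $Rf_*IC_Y$. By Siegel's computation, $\Omega^{\rm Witt}_*(pt)\otimes\Q$ is detected by the signature. Hence $\Omega^{SO}_*\otimes\Q\to\Omega^{\rm Witt}_*\otimes\Q$ is onto for a point. It is then onto for every $X$, being a transformation of rational homology theories.

Multiplying the pairing by a positive rational number $a$ does not change the $L$-class. Indeed, $a$ is a sum of four squares, so $(F,a\beta)^{\oplus4}\cong(F,\beta)^{\oplus4}$.

\section{Permutation products}

\subsection{Definition and first properties}
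Fix $G\subset S_n$. A triangulation of $X$ gives a $G$-invariant cell structure on $X^n$. After two barycentric subdivisions it induces a triangulation of $X^n/G$ for which $\pi:X^n\to X^n/G$ is simplicial. A PL map $f:X\to Y$ induces a PL map $f_G:X^n/G\to Y^n/G$.

For a complex $K$ put $P_GK:=(\pi_*K^{\boxtimes n})^G$, compare \cite{MSS}. The external product is exact in each variable, and $\pi_*$ and $(-)^G$ are exact. So the functors $K\mapsto\pi_*K^{\boxtimes n}$, with its $G$-action, and $K\mapsto P_GK$ preserve quasi-isomorphisms and descend to derived categories.

Now let $F$ be a form of degree $2m$. The pairing of the form $\pi_*F^{\boxtimes n}$ is the composite
\begin{equation}\label{pair}
\pi_*F^{\boxtimes n}\otimes\pi_*F^{\boxtimes n}\longrightarrow\pi_*(\omega_X[-2m])^{\boxtimes n}\longrightarrow\omega_{X^n/G}[-2mn].
\end{equation}
The first arrow is $G$-equivariant. The second is $G$-invariant, since the cross product of chains is graded commutative and the shift is even. Hence the averaging projector $|G|^{-1}\sum_g g$ is self-adjoint, and its image $P_GF$ is an orthogonal summand. This makes $P_GF$ a form of degree $2mn$.

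\begin{lemma}\label{lem-basic}
\begin{enumerate}
\item[(a)] There are isometries
$$P_G(F[-2])\cong(P_GF)[-2n]\quad\text{and}\quad P_G(Rf_*F)\cong Rf_{G*}P_GF.$$
\item[(b)] If $X$ is a closed oriented Witt space of dimension $2m>0$, then so is $X^n/G$, of dimension $2mn$, and $L_*(P_GIC_X)=L_*(X^n/G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first isometry holds because an even shift introduces no signs. For the second, take $F$ to be a complex of injectives. The K\"unneth isometry is represented by the chain map from $(f_*F)^{\boxtimes n}$ to the direct image under $f^n$ of the Godement resolution of $F^{\boxtimes n}$. This map is equivariant, so we may push it to $Y^n/G$ and take invariants.

(b) The tuples of distinct regular points form a dense open subset of $X^n$ whose complement has codimension at least two. On it $G$ acts freely and, since $\dim X$ is even, preserves the orientation. Let $U$ be its image. Then $X^n/G$ is an oriented pseudomanifold with $U$ in its regular part.

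The product $X^n$ is a Witt space with $IC_{X^n}=IC_X^{\boxtimes n}$, by the K\"unneth theorem \cite{GM2,Si}. As $\pi$ is finite, the functor $(\pi_*-)^G$ preserves the support and cosupport conditions which characterize the intersection complex of a given perversity \cite{GM2}. Moreover $P_GIC_X$ restricts to $\Q_U$. It is therefore the intersection complex of $X^n/G$ for both middle perversities, and $X^n/G$ is a Witt space. The pairing on $P_GIC_X$ is determined by its restriction to $U$, where it is $|G|$ times the pairing of Example \ref{ex-ic}. This positive factor does not affect the $L$-class.
\end{proof}

\subsection{Filtrations}\label{filt}
The Witt class of $P_GF$ is not determined by the Witt class of $F$. It does, however, respect the finer relation $\sim$.

\begin{prop}\label{prop-inv}
If $F\sim F'$, then $[P_GF]=[P_GF']$ in $W_{2mn}(X^n/G)$.
\end{prop}

\begin{proof}
It suffices to treat a filtered form $F$ and $F'=\gr F$. Let $I'$ be a bounded injective resolution of $\omega_{X^n/G}[-2mn]$. Choose a chain map $\tau:P_GI\to I'$ representing the restriction of the second arrow in (\ref{pair}). Then
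$$P_GF\otimes P_GF\xrightarrow{\ \beta^{\boxtimes n}\ }P_GI\xrightarrow{\ \tau\ }I'$$
makes $P_GF$ a strict form. We use the same $\tau$ for $P_G(\gr F)$.

Give $F^{\boxtimes n}$ the $G$-stable filtration whose $i$-th step is
$$\sum_{i_1+\dots+i_n=i}F^{i_1}\boxtimes\dots\boxtimes F^{i_n}.$$
It induces a filtration of $P_GF$, and exactness of $\boxtimes$, $\pi_*$ and $(-)^G$ gives an isomorphism of complexes $\gr P_GF\cong P_G(\gr F)$.

Consider $\beta^{\boxtimes n}$ on $(\boxtimes_kF^{i_k})\otimes(\boxtimes_kF^{j_k})$. It vanishes as soon as $i_k+j_k>0$ for some $k$. This happens whenever $\sum_k(i_k+j_k)>0$, which is condition (i). If $\sum_k(i_k+j_k)=0$, it happens unless $i_k+j_k=0$ for all $k$, and in that case the pairing is the product of the pairings $\gr^{i_k}F\otimes\gr^{-i_k}F\to I$. So the pairing induced on $\gr P_GF$ is that of $P_G(\gr F)$. It is nondegenerate, which is condition (ii).

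Thus $P_GF$ is a filtered form with associated graded form $P_G(\gr F)$, and Lemma \ref{lem-gr} applies.
\end{proof}

\subsection{Polynomiality}
We write $aF$ for the orthogonal sum of $a$ copies of $F$, where $a\in\N=\{0,1,2,\dots\}$.

\begin{prop}\label{prop-poly}
Let $F_1,\dots,F_k$ be forms of degree $2m$. Then the function
$$\N^k\to H_*(X^n/G),\qquad a\mapsto L_*\big(P_G(a_1F_1\oplus\dots\oplus a_kF_k)\big),$$
is a polynomial of degree at most $n$.
\end{prop}

\begin{proof}
Write $F=a_1F_1\oplus\dots\oplus a_kF_k$ as $\bigoplus_{\alpha\in A}F_\alpha$, where $A$ has $a_i$ elements of type $i$. Then $F^{\boxtimes n}$ is the orthogonal sum of the forms $F_{\phi(1)}\boxtimes\dots\boxtimes F_{\phi(n)}$ over all maps $\phi:\{1,\dots,n\}\to A$. The action of $G$ does not change the image of $\phi$. Grouping the summands by this image, we get an orthogonal decomposition
$$P_GF=\bigoplus_{B\subset A,\ |B|\leq n}Q_B.$$
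Up to isometry, $Q_B$ depends only on the numbers $b_i$ of elements of $B$ of type $i$, and we denote it by $Q_b$. Hence
\[L_*(P_GF)=\sum_{b_1+\dots+b_k\leq n}\binom{a_1}{b_1}\cdots\binom{a_k}{b_k}L_*(Q_b).\qedhere\]
\end{proof}

\section{Proof of the main results}

\subsection{Manifold forms}
We first recall the smooth case. Let a finite group $G$ act smoothly on a closed oriented manifold $Y$ of even dimension. Assume that the action preserves the orientation and is free on a dense subset. Zagier's theorem \cite{Z} states that
\begin{equation}\label{ASZ}
L_*(Y/G)=\frac1{|G|}\sum_{g\in G}\pi_*\big(L'(g,Y)\cap[Y^g]\big).
\end{equation}
Here $L'(g,Y)$ is the Atiyah--Singer class \cite{AS}, a multiplicative characteristic class of the oriented bundle $TY|_{Y^g}$ with its automorphism $g$. Suppose that this bundle is a sum of complex line bundles with first Chern classes $x_j$, on which $g$ acts by $e^{i\theta_j}$ with $0\leq\theta_j<2\pi$. With respect to the complex orientations of $Y$ and $Y^g$, the class is then
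\begin{equation}\label{ASclass}
L'(g,Y)=\prod_{\theta_j=0}x_j\cdot\prod_j\coth\left(x_j+\frac{i\theta_j}2\right).
\end{equation}
The next statement is Zagier's calculation. We include it to fix the normalization.

\begin{prop}\label{prop-man}
Formula (\ref{perm}) holds for manifold forms of positive degree.
\end{prop}

\begin{proof}
The classes $\ell_r$ commute with push-forward, and so does the left-hand side of (\ref{perm}) by Lemma \ref{lem-basic}(a). We may thus assume that $X=M$ is a smooth manifold of dimension $2m>0$ and that $F=\Q_M$. By Lemma \ref{lem-basic}(b), the left-hand side is $L_*(M^n/G)$, which we compute by (\ref{ASZ}). The contribution of $g$ is the cross product of the contributions of its cycles. It is therefore enough to show that
$$L'(g,M^r)\cap[M]=\ell_r(\Q_M)$$
for an $r$-cycle $g$.

The class $L'(g,M^r)$ is a characteristic class of the oriented bundle $TM$. By the splitting principle we may compute it as if $TM$ were a sum of complex line bundles, with first Chern classes $x_1,\dots,x_m$. The tangent bundle of $M^r$ along the diagonal is then a sum of $r$ copies of $TM$, on which $g$ acts by the $r$-th roots of unity $\zeta$. With $w=e^{2x}$ we have
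$$\prod_{\zeta^r=1}\frac{\zeta w+1}{\zeta w-1}=\frac{1-(-w)^r}{(-1)^r(1-w^r)}=\begin{cases}\coth rx,& r\text{ odd},\\ 1,& r\text{ even}.\end{cases}$$
For even $r$, formula (\ref{ASclass}) thus gives the Euler class $\prod_jx_j$, as required. For odd $r$ it gives
$$\prod_jx_j\coth rx_j=r^{-m}\prod_j\frac{rx_j}{\tanh rx_j}.$$
The component of this class in cohomological degree $2m-2k$ is $r^{-k}$ times that of the Hirzebruch $L$-class. So its Poincar\'e dual is $\Psi_rL_*(M)$.
\end{proof}

\subsection{Generators of the Grothendieck--Witt group}

\begin{prop}\label{prop-gen}
Let $F$ be a form of degree $2m$ on $X$. For all sufficiently large $j$, there are an integer $N>0$ and manifold forms $M_1,M_2$ such that
$$N\,[F[-2j]]+[M_1]=[M_2]\quad\text{in }GW_{2m+4j}(X).$$
\end{prop}

\begin{proof}
Replacing $F$ by $F[-2j]$, we may assume that $2m>\dim X$ and, by Theorem \ref{SW}(b), that a positive multiple of $F$ has the Witt class of a manifold form. Let $\Gamma\subset GW_{2m}(X)$ be the subgroup of differences of manifold forms. By Lemma \ref{lem-hyp}, it suffices to show that $2\,\Hyp(\xi)\in\Gamma$ for all $\xi\in K_0(D(X))$.

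Truncation and filtration by skeleta show that $K_0(D(X))$ is generated by the constant sheaves on the open simplices of triangulations of $X$, extended by zero. By induction on the dimension, it is also generated by the sheaves $\Q_\Delta$ on the closed simplices. So let $\Delta$ be a closed simplex of dimension $k<2m$, with interior $\Delta^\circ$. Consider the sphere
$$S:=\partial\big(\Delta\times[0,1]^{2m-k+1}\big)$$
of dimension $2m$, and its projection $f:S\to\Delta\subset X$. Over $\Delta^\circ$ this is a trivial bundle with fibre $S^{2m-k}$, and over $\partial\Delta$ the fibres are contractible. Hence there is a distinguished triangle
$$\Q_\Delta\longrightarrow Rf_*\Q_S\longrightarrow\Q_{\Delta^\circ}[k-2m]\longrightarrow\Q_\Delta[1],$$
whose third term is isomorphic to $\Q_\Delta^\vee$. By Lemma \ref{lem-hyp} and Example \ref{ex-hyp},
$$2\,[\Hyp(\Q_\Delta)]=[\Hyp(Rf_*\Q_S)]=[Rf_*\Q_S]+[-Rf_*\Q_S].$$
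The right-hand side is the manifold form defined by two oppositely oriented copies of $S$, so it lies in $\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Let $\delta(F)\in H_*(X^n/G)$ be the difference of the two sides of (\ref{perm}). The right-hand side is a polynomial expression in $L_*(F)$ and $e(F)$. These two classes are additive, and they are unchanged by a double shift and by passing from a filtered form to its associated graded form. Together with Lemma \ref{lem-basic}(a) and Propositions \ref{prop-inv}, \ref{prop-poly} and \ref{prop-man}, this shows:
\begin{enumerate}
\item $\delta(F[-2])=\delta(F)$;
\item $\delta(F)=\delta(F')$ if $F\sim F'$;
\item $\delta(a_1F_1\oplus\dots\oplus a_kF_k)$ is a polynomial in $a\in\N^k$;
\item $\delta$ vanishes on manifold forms of positive degree.
\end{enumerate}

By (1) and Proposition \ref{prop-gen}, we may assume that $F$ has positive degree and that
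$$NF\oplus M_1\oplus C\ \sim\ M_2\oplus C$$
for some $N>0$, manifold forms $M_1,M_2$ and a form $C$. By (3) there is a polynomial map $p:\Q^4\to H_*(X^n/G)$ with
$$p(a,b_1,b_2,c)=\delta(aF\oplus b_1M_1\oplus b_2M_2\oplus cC)\quad\text{on }\N^4.$$
By (2) we have
$$p\big(v+(N,1,0,1)\big)=p\big(v+(0,0,1,1)\big)$$
for all $v\in\N^4$, and hence for all $v\in\Q^4$. So $p$ is invariant under translation by $(N,1,-1,0)$. A periodic polynomial in one variable is constant, so $p$ is invariant under all rational multiples of this translation. By (4), the polynomial $p(0,b_1,b_2,0)$ vanishes on $\N^2$, and hence identically. Therefore
$$\delta(F)=p(1,0,0,0)=p\left(0,-\tfrac1N,\tfrac1N,0\right)=0.$$
This proves (\ref{perm}). The last assertion of the theorem is Lemma \ref{lem-basic}(b).\hfill$\square$

\subsection{Proof of Theorem \ref{thm1}}
Write $F^{(n)}:=P_{S_n}F$. If $g\in S_n$ has $k_r$ cycles of length $r$, then its term in (\ref{perm}) is the Pontrjagin product $\bigodot_r(d^r_*\ell_r(F))^{\odot k_r}$. There are $n!/\prod_rr^{k_r}k_r!$ such permutations. Summing over all cycle types and all $n$ gives
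\begin{equation}\label{sym}
\sum_{n\geq0}L_*(F^{(n)})\,t^n=\exp\left(\sum_{r\geq1}d^r_*\ell_r(F)\,\frac{t^r}r\right)
\end{equation}
for every form $F$ of even degree. For $F=IC_X$ this is (\ref{main}), by Lemma \ref{lem-basic}(b).\hfill$\square$

\section{Applications}

\subsection{Alternating powers}
Let $F^{\{n\}}$ be the orthogonal summand of $\pi_*F^{\boxtimes n}$ on $\Xs$ on which $S_n$ acts by the sign character.

\begin{cor}
For every form $F$ of even degree on a compact polyhedron $X$,
$$\sum_{n\geq0}L_*(F^{\{n\}})\,t^n=\exp\left(\sum_{r\ {\rm odd}}d^r_*\Psi_rL_*(F)\,\frac{t^r}r-\sum_{r\ {\rm even}}d^r_*e(F)\,\frac{t^r}r\right).$$
\end{cor}

\begin{proof}
For $n\geq2$, the push-forward of $P_{A_n}F$ to $\Xs$ is $F^{(n)}\oplus F^{\{n\}}$. Apply Theorem \ref{thm2} to $A_n$ and to $S_n$, and subtract. We find that $L_*(F^{\{n\}})$ is given by the right-hand side of (\ref{perm}) for $S_n$, with the term of $g$ multiplied by the sign of $g$. This is also true for $n\leq1$. Since an $r$-cycle has sign $(-1)^{r-1}$, the claim follows as in (\ref{sym}).
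\end{proof}

\subsection{Intersection Hirzebruch classes}
Let $X$ be a complex projective variety of pure positive dimension, with a semialgebraic triangulation. Let $IT_{y*}(X)\in H_*(X)\otimes\Q[y^{\pm1}]$ be the un-normalized Hirzebruch class \cite{BSY} of the intersection cohomology Hodge module, shifted as in Example \ref{ex-ic}. The normalized class at $y=1$ is $\widehat{IT}_{1*}:=\Psi_2IT_{1*}$. It is shown in \cite{CMSSY} that
\begin{equation}\label{IT}
\sum_{n\geq0}IT_{(-y)*}(\Xs)\,t^n=\exp\left(\sum_{r\geq1}d^r_*\Psi_rIT_{(-y^r)*}(X)\,\frac{t^r}r\right),
\end{equation}
where $\Psi_r$ acts on homology only.

\begin{proof}[Proof of Corollary \ref{cor1}]
By \cite{Sc}, the component of $IT_{y*}(X)$ in degree $2k$ is divisible by $(1+y)^k$. Hence $IT_{-1*}(X)$ lies in $H_0(X)$. Its degree on each component is $I\chi$, so it equals $e(X)$. Now put $y=-1$ in (\ref{IT}) and apply $\Psi_2$, which is a ring automorphism of $PH_*(X)$ commuting with $d^r_*$ and $\Psi_r$. The result is formula (\ref{main}) with $L_*$ replaced by $\widehat{IT}_{1*}$ on both sides. If $\widehat{IT}_{1*}(X)=L_*(X)$, then the two right-hand sides agree, and so do the left-hand sides.
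\end{proof}

\subsection{Higher signatures}

\begin{proof}[Proof of Corollary \ref{cor2}]
The maps $s_{n*}$ define a ring homomorphism $PH_*(X)\to H_*(T)[[t]]$. The composite $s_r\circ d^r$ is $f$ followed by multiplication by $r$ on $T$, which acts on $H_{2k}(T;\Q)$ by $r^{2k}$. Hence
$$s_{r*}d^r_*\Psi_rL_{2k}(X)=r^kf_*L_{2k}(X)\quad\text{and}\quad s_{r*}d^r_*e(X)=I\chi(X)\cdot1.$$
Substitute this in (\ref{main}) and use $\sum_{r\ {\rm even}}t^r/r=-\frac12\log(1-t^2)$.
\end{proof}

\end{document}
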